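\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,a4wide}
\usepackage[british]{babel}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\cp}{\operatorname{cp}}

\begin{document}

\title{Polynomial Bounds in a Theorem of Neumann}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This note shows that P.\,M.~Neumann's theorem on groups with many commuting pairs holds with polynomial bounds. The commuting probability $\cp(G)$ of a finite group $G$ is the proportion of pairs $(x,y)\in G\times G$ with $xy=yx$. Our main result is:

\begin{theorem}\label{main}
Let $G$ be a finite group and let $\cp(G)=\varepsilon$. Then $G$ has a characteristic subgroup $N$, nilpotent of class at most $2$, such that $|G:N|\cdot|N'|\leq\varepsilon^{-10}$.
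\end{theorem}

Up to the value of the exponent, this is best possible for every group. Indeed, any subgroup $N$ satisfies $\cp(G)\geq\cp(N)|G:N|^{-2}\geq|N'|^{-1}|G:N|^{-2}$, so that $|G:N|\cdot|N'|\geq\varepsilon^{-1/2}$.

Neumann \cite{N} proved in 1989 that $|G:N|$ and $|N'|$ are bounded in terms of $\varepsilon$ for some normal subgroup $N$; see \cite{E} for the version with class $2$. His method gives a subgroup of index $O(1/\varepsilon)$, but only the bound $\exp(\varepsilon^{-O(1)})$ for $|N'|$, see \cite{To}. Polynomial bounds have been obtained in two directions. Guralnick and Robinson \cite{GR} showed that the Fitting subgroup has index at most $\varepsilon^{-2}$, which says nothing about nilpotent groups. For $p$-groups of class $2$ with $G'$ of exponent $p$, the question is whether the slice rank of a trilinear form is bounded linearly by its analytic rank. This was answered by Adiprasito, Kazhdan and Ziegler \cite{AKZ} and by Cohen and Moshkovitz \cite{CM}; see also \cite{L}. To our knowledge the problem was open for general $p$-groups.

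For nilpotent groups we first find a subgroup which need not be normal:

\begin{theorem}\label{nilp}
Let $G$ be a finite nilpotent group and let $\cp(G)=\varepsilon$. Then $G$ has a subgroup $H$ of class at most $2$ such that $|G:H|\cdot|H'|\leq\varepsilon^{-3}$.
\end{theorem}

We then replace it by a characteristic subgroup at polynomial cost:

\begin{theorem}\label{char}
Let $G$ be a finite nilpotent group and let $H$ be a subgroup of class at most $2$. Then $G$ has a characteristic subgroup $N$ of class at most $2$ such that $|G:N|\cdot|N'|\leq(|G:H|\cdot|H'|)^3$.
\end{theorem}

Theorem \ref{main} follows from these two theorems and the result of \cite{GR}. The classification of finite simple groups enters only through \cite{GR}. Applications to groups with bounded conjugacy classes are given in Theorems \ref{bfc} and \ref{hall}.

Our descent resembles the one in Skutin's proof \cite{S} of a conjecture of Wiegold, from which we take the notion of relative breadth. Skutin descends to a maximal subgroup $C$ and pays for the step by a drop in the breadth of elements. If the breadth of $x$ does not drop, then $G=C\,C_G(x)$, and this gives control over commutators. We show that, for a suitable $C$, the elements whose breadth does not drop pay instead for a passage to a quotient group. Averages take the place of the coverings by subgroups used in \cite{S}.

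\section{Proofs of Theorems \ref{main}, \ref{nilp} and \ref{char}}

All groups are finite, logarithms are to base $2$, and $[x,y]=x^{-1}x^y$. Following \cite{S}, apart from the base of the logarithm, we call $b_H(x)=\log|H:C_H(x)|$ the breadth of $x\in G$ with respect to a subgroup $H\leq G$. Its mean value is denoted by
$$\beta_G(H)=\frac1{|G|}\sum_{x\in G}b_H(x).$$

We begin with four lemmas. The first describes how the breadth drops in subgroups and in quotients, and shows that the two drops complement each other.

\begin{lemma}\label{drop}
Let $D$ be a normal subgroup of $G$. For $x\in G$ put $S(x)=\{z\in Z(D)\mid xz\in x^D\}$. Then $S(x)$ is a subgroup, and the following hold.
\begin{enumerate}
\item If $C\trianglelefteq D$, then $b_D(x)-b_C(x)=\log|D:C\,C_D(x)|$.
\item If $U\leq Z(D)$ and $U\trianglelefteq G$, then $b_D(x)-b_{D/U}(xU)=\log|U\cap S(x)|$.
\item Let $w\in G$ be such that $U_0=[w,D]$ lies in $Z(D)$, and let $C_0=C_D(w)$. Then $C_0\trianglelefteq D$, $|D:C_0|=|U_0|$ and
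$$|D:C_0\,C_D(x)|\cdot|U_0\cap S(xw)|\geq|U_0|.$$
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(xz)^D=x^Dz$ for $z\in Z(D)$. So $Z(D)$ permutes the sets $x^D$ by right multiplication, and $S(x)$ is the stabilizer of $x^D$.

Part (1) follows from $|C\,C_D(x)|=|C|\,|C_D(x)|/|C_C(x)|$. In (2), the natural map $x^D\to(xU)^{D/U}$ is surjective and $D$-equivariant. Hence its fibres have equal size, and the fibre containing $x$ is $x(U\cap S(x))$.

In (3), the map $\theta(d)=[w,d]$ is a homomorphism of $D$ onto $U_0$ with kernel $C_0$, because $[w,de]=[w,e][w,d]^e$. For $d\in C_D(x)$ we have $(xw)^d=xw\,\theta(d)$. Thus $U_0\cap S(xw)$ contains $\theta(C_D(x))$, whose order is $|C_0\,C_D(x):C_0|$.
\end{proof}

\begin{lemma}\label{measure}
Let $A$ be a normal subgroup of $G$, and let $T(x)$, $x\in G$, be subgroups of $A$ such that $T(x^g)=T(x)^g$ for all $x,g\in G$. For $X\trianglelefteq A$ put
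$$\varphi(X)=\frac1{|G|}\sum_{x\in G}\log|X\cap T(x)|-\frac12\log|X|.$$
Then among the subgroups maximizing $\varphi$ there are a smallest one and a largest one, and both are normal in $G$.
\end{lemma}

\begin{proof}
For $X,Y\trianglelefteq A$ and $T\leq A$ we have $|XY|\,|X\cap Y|=|X|\,|Y|$ and $|XY\cap T|\,|X\cap Y\cap T|\geq|X\cap T|\,|Y\cap T|$. Hence $\varphi(XY)+\varphi(X\cap Y)\geq\varphi(X)+\varphi(Y)$, and the set of maximizing subgroups is closed under products and intersections. It is also closed under conjugation by $G$.
\end{proof}

The next lemma goes back to Thompson \cite{Th}.

\begin{lemma}\label{two}
Every nilpotent group $E$ has a subgroup $H$ of class at most $2$ such that $|E:H|\cdot|H'|\leq|E'|$.
\end{lemma}

\begin{proof}
Let $H$ be a minimal subgroup satisfying the inequality, and suppose that $\gamma_3(H)\neq1$. Choose $M\trianglelefteq H$ of prime index in $\gamma_3(H)$. Commutation gives a non-trivial bimultiplicative map $H'\times H\to\gamma_3(H)/M$. Its left and right kernels $W$ and $C$ satisfy $|H':W|=|H:C|>1$. Since $[C,H,C]=[H,C,C]\leq M$, the three subgroup lemma gives $C'\leq W$. So $|E:C|\cdot|C'|\leq|E:H|\cdot|H'|$, contrary to the choice of $H$.
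\end{proof}

The last lemma is quoted from the literature. Part (1) is elementary and well known, and part (2) is \cite[Theorem 10(i)]{GR}.

\begin{lemma}\label{known}
Let $G$ be a group with Fitting subgroup $F$. Then
\begin{enumerate}
\item $\cp(H)\geq\cp(G)$ for every subgroup $H$;
\item $|G:F|\leq\cp(F)\cp(G)^{-2}$.
\end{enumerate}
\end{lemma}

The descent is carried out in the following theorem.

\begin{theorem}\label{descent}
Let $D$ be a nilpotent normal subgroup of $G$. Then $D$ contains a normal subgroup $E$ of $G$ such that
$$\log|D:E|+\log|[E,G]|\leq2\beta_G(D).$$
\end{theorem}

\begin{proof}
We use induction on $|D|$. If $D$ is central in $G$, take $E=D$. Otherwise there is $w\in G$ with $1\neq[w,D]\leq Z(D)$: take $w\notin C_G(D)$ if $D$ is abelian, and $w\in Z_2(D)\setminus Z(D)$ if it is not. Put $U_0=[w,D]$ and $C_0=C_D(w)<D$.

Let $\varphi$ be the function of Lemma \ref{measure} for $A=D$ and $T(x)=C_D(x)$, so that $\varphi(X)=\frac12\log|X|-\beta_G(X)$. Let $\psi$ be the corresponding function for $A=Z(D)$ and $T(x)=S(x)$. Take logarithms in Lemma \ref{drop}(3) and average over $x\in G$. As $xw$ also runs over $G$, and $|D:C_0|=|U_0|$, Lemma \ref{drop}(1) gives
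$$\bigl(\varphi(C_0)-\varphi(D)\bigr)+\psi(U_0)\geq0.$$

Suppose first that $\varphi(C_0)\geq\varphi(D)$. Then the smallest subgroup $C$ maximizing $\varphi$ is a proper subgroup of $D$, and it is normal in $G$. The inequality $\varphi(C)\geq\varphi(D)$ reads
$$\log|D:C|+2\beta_G(C)\leq2\beta_G(D).$$
So the subgroup $E$ given by the induction hypothesis for $C$ is as required.

In the remaining case $\psi(U_0)>0=\psi(1)$. Then the largest subgroup $U$ maximizing $\psi$ is non-trivial, and it is normal in $G$. By Lemma \ref{drop}(2), the inequality $\psi(U)>0$ reads
$$\log|U|+2\beta_{G/U}(D/U)<2\beta_G(D).$$
Let $E/U$ be given by the induction hypothesis for $D/U\trianglelefteq G/U$. Since $|[E,G]|\leq|U|\cdot|[E/U,G/U]|$, the subgroup $E$ is as required.
\end{proof}

\subsection{Proof of Theorem \ref{nilp}}

Choose $(x,y)$ uniformly at random among the $\varepsilon|G|^2$ commuting pairs. Each of $x$, $y$ takes a given value $g$ with probability $|C_G(g)|/(\varepsilon|G|^2)$. So both $|x^G|$ and $|y^G|$ have expectation $1/\varepsilon$. By concavity of the logarithm, the expectation of $b_G(y)+2b_G(x)$ is at most $3\log(1/\varepsilon)$.

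Given $y$, the element $x$ is uniformly distributed in $C=C_G(y)$, and $b_C(x)\leq b_G(x)$. Hence for some $y$ we have
$$\log|G:C|+2\beta_C(C)\leq3\log(1/\varepsilon).$$
Theorem \ref{descent}, applied to the group $C$ with $D=C$, gives a subgroup $E$ such that $|G:E|\cdot|E'|\leq\varepsilon^{-3}$. It remains to apply Lemma \ref{two} to $E$. $\Box$

\subsection{Proof of Theorem \ref{char}}

By a \emph{filtration} we mean a family $A=(A_s)_{0\leq s\leq1}$ of subgroups of the form $A_s=\{x\in G\mid a(x)\leq s\}$, where $a:G\to[0,1]$ is a function. Thus $A_1=G$. The subgroups $A_s$ with $s<1$ are called the \emph{lower terms}. For $k=1,2$ put
$$I_k(A)=\int_0^1ks^{k-1}\log|G:A_s|\,ds.$$

\begin{lemma}\label{mid}
Let $A$ and $B$ be filtrations whose lower terms are all normal subgroups of some $L\leq G$. Put $(A*B)_s=\langle A_u\cap B_v\mid u+v\leq2s\rangle$. Then $A*B$ is a filtration whose lower terms are normal subgroups of $L$, and
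$$2I_1(A*B)=I_1(A)+I_1(B),\qquad2I_2(A*B)\leq I_2(A)+I_2(B).$$
The inequality is strict unless $A=B$.
\end{lemma}

\begin{proof}
Let $0=t_1<\dots<t_q=1$ include all values of the functions defining $A$ and $B$. Put $X_i=A_{t_i}$, $Y_j=B_{t_j}$, $X_0=Y_0=1$ and $P_{ij}=X_i\cap Y_j$. For $(i,j)\neq(q,q)$ the group $P_{ij}$ is a normal subgroup of $L$, while $P_{qq}=G$. For $1\leq i,j\leq q$ let
$$m_{ij}=\log|P_{ij}:P_{i-1,j}P_{i,j-1}|\geq0.$$
Let $\Delta\subseteq\{1,\dots,q\}^2$ be closed under decreasing the coordinates, and put $P_\Delta=\langle P_{ij}\mid(i,j)\in\Delta\rangle$. We claim that
\begin{equation}\label{order}
\log|P_\Delta|=\sum_{(i,j)\in\Delta}m_{ij}.
\end{equation}
Remove a maximal pair $(i,j)$ from $\Delta$, and call the remaining set $\Gamma$. Then $P_{i-1,j}P_{i,j-1}\leq P_\Gamma\leq X_{i-1}Y_{j-1}$. Two applications of Dedekind's law give $X_{i-1}Y_{j-1}\cap X_i\cap Y_j=P_{i-1,j}P_{i,j-1}$. Hence $P_\Gamma\cap P_{ij}=P_{i-1,j}P_{i,j-1}$. Since $P_\Delta=P_\Gamma P_{ij}$, formula \eqref{order} follows by induction on $|\Delta|$.

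The groups $A_s$, $B_s$ and $(A*B)_s$ are the groups $P_\Delta$ for the sets defined by $t_i\leq s$, by $t_j\leq s$ and by $t_i+t_j\leq2s$. This proves the first assertion, and \eqref{order} gives
$$I_k(A)=\sum m_{ij}t_i^k,\qquad I_k(B)=\sum m_{ij}t_j^k,\qquad I_k(A*B)=\sum m_{ij}\Bigl(\frac{t_i+t_j}2\Bigr)^k.$$
The two relations follow. If equality holds in the second, then $m_{ij}=0$ for $i\neq j$. In that case $|A_s|=|A_s\cap B_s|=|B_s|$ for all $s$ by \eqref{order}, so $A=B$.
\end{proof}

Call a pair of filtrations $(A,U)$ \emph{admissible} if
\begin{enumerate}
\item any two of the lower terms of $A$ and $U$ normalize each other;
\item $[A_s,A_t]\leq U_{s+t}$ whenever $s+t<1$;
\item $[A_r,A_s,A_t]=1$ whenever $r+s+t<1$.
\end{enumerate}
Define its \emph{cost} to be
$$\int_0^1\bigl(\log|G:A_s|+\log|U_s|\bigr)\,ds=I_1(A)-I_1(U)+\log|G|.$$
The pair with $A_s=H$ and $U_s=H'$ for all $s<1$ is admissible, and its cost is $\log(|G:H|\cdot|H'|)$.

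The admissible pairs form a compact set. Indeed, a function $a\in[0,1]^G$ defines a filtration exactly when $a(1)=0$ and $a(xy)\leq\max(a(x),a(y))$ for all $x,y$. If $a$ and $f$ define $A$ and $U$, then (1)--(3) are equivalent to the following closed conditions, for all $x,y,z\in G$:
\begin{enumerate}
\item either $a(y)=f(y)=1$, or both $a(x^y)=a(x)$ and $f(x^y)=f(x)$;
\item $f([x,y])\leq a(x)+a(y)$;
\item $a(x)+a(y)+a(z)\geq1$ if $[x,y,z]\neq1$.
\end{enumerate}
Also $I_k(A)$ depends continuously on $a$, by dominated convergence. So there is an admissible pair which has the least possible cost and, subject to this, the least value of $I_2(A)+I_2(U)$. We call such pairs \emph{optimal}.

We claim that two optimal pairs $(A,U)$ and $(B,V)$ coincide if all their lower terms are normal subgroups of one subgroup $L$. By Lemma \ref{mid} it suffices to show that $(A*B,U*V)$ is admissible. Condition (1) is clear. Commutation distributes over products of normal subgroups of $L$, so (2) and (3) can be checked on the factors $A_u\cap B_v$. Let $u+v\leq2s$ and $u'+v'\leq2t$, where $s+t<1$. Then
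$$[A_u\cap B_v,\,A_{u'}\cap B_{v'}]\leq U_{\min(1,u+u')}\cap V_{\min(1,v+v')}\leq(U*V)_{s+t},$$
which is (2). In (3) we have three factors with $(u+u'+u'')+(v+v'+v'')<2$. One of the two brackets is less than $1$, so the triple commutator is trivial by (3) for $A$ or for $B$. This proves the claim.

Now let $(A,U)$ be optimal, and let $L$ be the intersection of the normalizers of its lower terms. By (1) these terms lie in $L$. If $g\in N_G(L)$, then the claim applies to $(A,U)$ and $(A^g,U^g)$, and so $g\in L$. Since $G$ is nilpotent, it follows that $L=G$. The claim now applies to $(A,U)$ and its image under any automorphism of $G$. Hence all $A_s$ are characteristic.

Finally, put $N=\bigcup_{s<1/3}A_s$, so that $N=A_r$ for some $r<1/3$. Then $N$ has class at most $2$ by (3), and $N'\leq U_{2/3}$ by (2). Integrating $\log|G:A_s|$ over $[0,1/3)$ and $\log|U_s|$ over $[2/3,1]$, we see that the cost of $(A,U)$ is at least $\frac13\log(|G:N|\cdot|N'|)$. By optimality it is at most $\log(|G:H|\cdot|H'|)$. $\Box$

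\subsection{Proof of Theorem \ref{main}}

Let $F$ be the Fitting subgroup of $G$, and let $\delta=\cp(F)$. By Theorems \ref{nilp} and \ref{char}, the group $F$ has a characteristic subgroup $N$ of class at most $2$ with $|F:N|\cdot|N'|\leq\delta^{-9}$. This subgroup is characteristic in $G$. By Lemma \ref{known} we have $\delta\geq\varepsilon$ and
$$|G:N|\cdot|N'|\leq\delta\varepsilon^{-2}\cdot\delta^{-9}\leq\varepsilon^{-10}.\qquad\Box$$

\begin{rem}
Omitting Theorem \ref{char}, we get in any group a subgroup $H$ with $|G:H|\cdot|H'|\leq\varepsilon^{-4}$. So the largest order of an abelian section of $G$ lies between $\cp(G)^4|G|$ and $\cp(G)^{1/2}|G|$.
\end{rem}

\begin{rem}
Let $V$ be a finite non-trivial irreducible module for a group $K$. Apply Theorem \ref{descent} to $G=V\rtimes K$ and $D=V$. Both possible subgroups $E$ give $|V:E|\cdot|[E,G]|=|V|$, so the mean of $\dim C_V(g)$ over $g\in K$ is at most $\frac12\dim V$. This inequality was conjectured by Neumann in 1966 and proved by Guralnick and Mar\'oti \cite{GM} using the classification. The proof of Theorem \ref{descent} does not use it.
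\end{rem}

We end with two theorems on groups whose conjugacy classes have at most $n$ elements. For such groups $|G'|$ can be as large as $n^{(1+\log n)/2}$, see \cite{W}. The first theorem shows that this superpolynomial growth disappears in a subgroup of polynomial index.

\begin{theorem}\label{bfc}
Let every conjugacy class of $G$ have at most $n$ elements. Then $G$ has a normal subgroup $E$ such that $|G:E|\cdot|[E,G]|\leq n^4$. For nilpotent groups the exponent $4$ can be replaced by $2$, but by no smaller number.
\end{theorem}

\begin{proof}
We have $\cp(G)\geq1/n$, so the Fitting subgroup $F$ has index at most $n^2$ by Lemma \ref{known}. Both bounds follow from Theorem \ref{descent} with $D=F$, since $\beta_G(F)\leq\log n$.

For the last assertion let $\lambda_1,\dots,\lambda_m$, where $m=2^k-1$, be the non-zero linear forms on $V=\mathbb F_2^k$. Let $v\in V$ act on $A=(\mathbb Z/4\mathbb Z)^m$ by multiplying the $i$th coordinate by $(-1)^{\lambda_i(v)}$, and put $G=A\rtimes V$. Each $v$ negates at most $2^{k-1}$ coordinates, so we may take $\log n=k+2^{k-1}$.

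Let $E\leq G$, and let the image of $E\cap A$ in $A/2A$ have dimension $d$. Then $|G:E|\geq2^{m-d}$. Lift an echelon basis of this image to $E\cap A$. For a basis vector with leading position $i$, take the commutator of its lift with some $v$ such that $\lambda_i(v)=1$. This is an element of $2A$ with leading position $i$. Hence $|[E,G]|\geq2^d$, and $|G:E|\cdot|[E,G]|\geq2^m=n^{2-o(1)}$ as $k\to\infty$.
\end{proof}

Gorshkov \cite{G} bounded the order of such a group with trivial centre by $n^{64(\log n)^5}$ and asked for the true bound. Combining \cite{PS} with \cite{GM} gives $|G:Z_2(G)|\leq n^{O(\log^3n)}$. The second theorem improves both estimates.

\begin{theorem}\label{hall}
Let every conjugacy class of $G$ have at most $n$ elements. Then $|G:Z_2(G)|\leq n^{8\log n}$. This is best possible apart from the constant $8$.
\end{theorem}

\begin{proof}
We may suppose that $n\geq2$. Take $E$ from Theorem \ref{bfc} and put $U=[E,G]$. Choosing elements one at a time, we find a set $T$ of at most $\log|G:E|+2\log|U|$ elements such that $G=\langle E,T\rangle$, $U\leq\langle T\rangle$ and $C_U(T)\leq Z(G)$.

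Let $c\in C_E(T)$, $e\in E$ and $t\in T$. Then $e^t=ue$ for some $u\in U$, and $c$ commutes with $u$. So $[c,e]^t=[c,ue]=[c,e]$, which shows that $[c,e]\in C_U(T)\leq Z(G)$. Hence $C_E(T)\leq Z_2(G)$, and
$$|G:Z_2(G)|\leq|G:E|\,n^{|T|}\leq n^{2\log(|G:E|\cdot|U|)}\leq n^{8\log n}.$$

For the last assertion let $V=\mathbb F_3^k$ act by translations on the additive group $P$ of polynomial functions on $V$ of degree at most $2$. The group $G=P\rtimes V$ has $|G'|=3^{k+1}$ and $|G:Z_2(G)|\geq3^{k(k+1)/2}$.
\end{proof}

\section{Acknowledgements}

Besides \cite{S} and \cite{Th}, the proofs draw on the following ideas of others. Lemma \ref{measure} is a measuring argument of the kind introduced by Chermak and Delgado \cite{CD}. Theorem \ref{descent} is a group analogue of the comparison of commutative and non-commutative rank for spaces of matrices \cite{F,FR}. The passage to a centralizer in the proof of Theorem \ref{nilp} adapts a step in Lampert's argument \cite{L} for trilinear forms. The optimal filtrations in the proof of Theorem \ref{char} are modelled on Kempf's theory of instability \cite{Ke} and on Derksen's $G$-stable rank \cite{D}.

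\begin{thebibliography}{99}

\bibitem{AKZ} K. Adiprasito, D. Kazhdan, T. Ziegler, \emph{On the Schmidt and analytic ranks for trilinear forms}, arXiv:2102.03659.

\bibitem{CD} A. Chermak, A. Delgado, \emph{A measuring argument for finite groups}, Proc. Amer. Math. Soc. 107 (1989), 907--914.

\bibitem{CM} A. Cohen, G. Moshkovitz, \emph{Structure vs. randomness for bilinear maps}, Discrete Analysis (2022).

\bibitem{D} H. Derksen, \emph{The $G$-stable rank for tensors and the cap set problem}, Algebra Number Theory 16 (2022), 1071--1097.

\bibitem{E} S. Eberhard, \emph{Commuting probabilities of finite groups}, Bull. London Math. Soc. 47 (2015), 796--808.

\bibitem{F} H. Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. 37 (1962), 10--16.

\bibitem{FR} M. Fortin, C. Reutenauer, \emph{Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank}, S\'em. Lothar. Combin. 52 (2004).

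\bibitem{G} I. Gorshkov, \emph{On the order of a finite group with trivial centre and bounded conjugacy classes}, arXiv:2609.31387.

\bibitem{GM} R.\,M. Guralnick, A. Mar\'oti, \emph{Average dimension of fixed point spaces with applications}, Adv. Math. 226 (2011), 298--308.

\bibitem{GR} R.\,M. Guralnick, G.\,R. Robinson, \emph{On the commuting probability in finite groups}, J. Algebra 300 (2006), 509--528.

\bibitem{Ke} G.\,R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978), 299--316.

\bibitem{L} A. Lampert, \emph{Slice rank and analytic rank for trilinear forms}, arXiv preprint (2024).

\bibitem{N} P.\,M. Neumann, \emph{Two combinatorial problems in group theory}, Bull. London Math. Soc. 21 (1989), 456--458.

\bibitem{PS} K. Podoski, B. Szegedy, \emph{Bounds for the index of the centre in capable groups}, Proc. Amer. Math. Soc. 133 (2005), 3441--3445.

\bibitem{S} A. Skutin, \emph{Proof of a conjecture of Wiegold}, arXiv:1804.01745.

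\bibitem{Th} J.\,G. Thompson, \emph{A replacement theorem for $p$-groups and a conjecture}, J. Algebra 13 (1969), 149--151.

\bibitem{To} M. Tointon, \emph{Commuting probabilities of infinite groups}, arXiv:1707.05565.

\bibitem{W} J. Wiegold, \emph{Groups with boundedly finite classes of conjugate elements}, Proc. Roy. Soc. London Ser. A 238 (1957), 389--401.

\end{thebibliography}

\end{document}
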